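# Annihilation points as coordinates on non-autonomous and nonlocal Chafee–Infante attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the bounded entire solutions of the Chafee–Infante equation by the space-time points at which their zeros annihilate. These points are the roots of a real polynomial whose coefficients evolve by an explicit flow. It follows that the non-autonomous attractor is uniformly conjugate to the autonomous one and is Morse–Smale. No smallness, recurrence or continuity is assumed of the time dependence. For the equation with nonlocal diffusion $a(\|u_x\|^2)$, the same map is a surjective semiconjugacy. For analytic nonlinearities, we also prove that the nonlocal equation is Morse–Smale for a dense set of nondecreasing $a$.

## 1. Introduction

### 1.1 Previous results

All equations are posed on $(0,\pi)$ with Dirichlet conditions, and $\|\cdot\|$ is the $L^2$ norm. Let $f\in C^2$ be odd, with $f'(0)=1$, $uf''(u)<0$ for $u\ne0$, and $\limsup_{|u|\to\infty}f(u)/u<0$.

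For $N^2<\lambda<(N+1)^2$, the equation $u_t=u_{xx}+\lambda f(u)$ has $2N+1$ hyperbolic equilibria [CI]. It is Morse–Smale [H2, A1], and its attractor is modelled by a flow on an $N$-ball [M]. The question is whether this structure survives in the equations

$$u_t=a(\|u_x\|^2)u_{xx}+\lambda f(u),\tag{1}$$

$$u_t=u_{xx}+\lambda u-\beta(t)u^3,\qquad 0<\beta_1\le\beta(t)\le\beta_2.\tag{2}$$

**Equation (1).** Let $a$ be positive and nondecreasing. The equilibria were found in [CLLM], and Carvalho and Moreira [CM] proved that they are hyperbolic away from the bifurcation values. Non-monotone $a$ is treated in [ACMV]. Moreira and Valero [MV] obtained the connection graph by verifying the hypotheses of Mischaikow's semiconjugacy theorem [M]. They single out transversality as the missing step towards structural stability, and explain that the classical nodal argument does not apply.

**Equation (2).** Carvalho, Langa and Robinson [CLR] constructed $2N$ "non-autonomous equilibria". Broche, Carvalho and Valero [BCV] described the limit sets and connected $0$ to each of these solutions. The full connection diagram is known for $\beta$ close to a constant [BCLR]. For periodic coefficients, hyperbolicity implies transversality [CCH]. For general $\beta$, the description of the attractor and the heteroclinic connections are recorded as open in [B].

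### 1.2 Setting

We consider

$$u_t=\alpha(t)\,a(\|u_x\|^2)\,u_{xx}+f(t,u),\tag{E}$$

where $a$ is bounded and locally Lipschitz, and $a\ge a(0)=1$.

Fix $N\ge1$, $R>0$ and a compact convex set $K\subset(0,\infty)\times C^1_{\rm loc}(\mathbb R)$. Assume that every $(\alpha,g)\in K$ satisfies

$$g\text{ is odd},\quad ug'(u)<g(u)\ \ (u>0),\quad g(R)<0,\quad N^2\alpha<g'(0)\le(N+1)^2\alpha .$$

Let $\mathcal P$ be the set of all measurable paths $p(t)=(\alpha(t),f(t,\cdot))$ in $K$. Give it the topology of weak-* convergence of $\alpha$ and of each $f(\cdot,u)$. Then $\mathcal P$ is compact, metrizable and invariant under time shifts. This setting includes (2), and it includes (1) after normalizing $a(0)$.

Let $\mathcal B_p$ be the set of bounded solutions of (E) defined for all $t\in\mathbb R$. They satisfy $|u|\le R$, and $\mathcal A_p(t)=\{u(t):u\in\mathcal B_p\}$ is the pullback attractor. Convergence of solutions means locally uniform convergence of $u$ and $u_x$. By parabolic estimates, $\mathcal B=\{(p,u):u\in\mathcal B_p\}$ is compact.

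### 1.3 The coordinates

Extend $u\in\mathcal B_p\setminus\{0\}$ to an odd function on $\mathbb T=\mathbb R/2\pi\mathbb Z$. We will see that $u$ has $2k$ zeros on $\mathbb T$ for very negative $t$ and $2j$ zeros for very positive $t$, with $1\le j\le k\le N$.

Zeros disappear in pairs. List the points where this happens as $(x_\nu,t_\nu)$, $1\le\nu\le k-j$, with one entry for each pair. Let $\sigma_\pm$ be the sign of $u_x(0,t)$ as $t\to\pm\infty$. Define the real polynomial

$$P_u(\zeta)=\sigma_-\,\zeta^{j-1}\prod_{\nu=1}^{k-j}\bigl(\zeta-e^{-t_\nu+ix_\nu}\bigr)=\sum_{l=1}^Ny_l\,\zeta^{l-1},$$

and put $\omega(u)=y/|y|\in S^{N-1}$. Next set

$$\Theta_u(t)=\int_{-\infty}^tu_x(0,s)^2\,ds .$$

Define $T(u)$ by $\Theta_u(T(u))=1$, with $T(u)=-\infty$ if $\Theta_u\equiv\infty$. Finally put

$$\Phi(u)=\frac{\omega(u)}{1+e^{T(u)}},\qquad\Phi(0)=0 .$$

The map $\Phi$ takes values in the closed unit ball $\mathbb D^N$. Let $G_s$ be the flow on $\mathbb D^N$ given in polar coordinates by

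$$\dot\varrho=\varrho(1-\varrho),\qquad\dot\omega=-A\omega+\langle A\omega,\omega\rangle\omega,\qquad A=\operatorname{diag}(1,\dots,N).$$

This is a model of the type used in [M]. Its equilibria are $0$ and $\pm e_1,\dots,\pm e_N$.

### 1.4 New results

**Theorem A.**

(i) The map $\Phi$ is continuous on $\mathcal B$ and satisfies $\Phi(u(\cdot+s))=G_s\Phi(u)$. Moreover $\Phi(\mathcal B_p)=\mathbb D^N$ for every $p$.

(ii) If $a\equiv1$, then $(p,u)\mapsto(p,\Phi(u))$ is a homeomorphism of $\mathcal B$ onto $\mathcal P\times\mathbb D^N$.

By (i), the annihilation points can be prescribed arbitrarily, subject only to their number and the symmetry $x\mapsto-x$. This holds also for the nonlocal equation.

By (ii) and backward uniqueness, the maps $u(t)\mapsto\Phi(u(\cdot+t))$ are homeomorphisms $\mathcal A_p(t)\to\mathbb D^N$ which carry the evolution to $G$, without any change of time. By compactness, they and their inverses are equicontinuous uniformly in $t$ and $p$. In particular, **the attractor of (2) is uniformly conjugate to the autonomous attractor for every $\beta$.** To my knowledge, the classification by annihilation points is new even for constant coefficients.

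**Theorem B.** Let $a\equiv1$, and let $\xi_l\in\mathcal B_p$ be the solution with $\Phi(\xi_l)=e_l$.

(i) The linearization at $\pm\xi_l$ has an exponential dichotomy on $\mathbb R$ with unstable dimension $l-1$.

(ii) Every element of $\mathcal B_p$ other than $0,\pm\xi_1,\dots,\pm\xi_N$ connects $0$ to some $\pm\xi_j$, or some $\pm\xi_k$ to some $\pm\xi_j$ with $k>j$. For every choice of indices and signs, these connections form an open cell of dimension $N+1-j$ or $k-j$, respectively.

(iii) All connections are transverse. For those starting at $0$, we assume that $g'(0)<(N+1)^2\alpha$ on $K$, so that $0$ is hyperbolic.

For the last theorem, recall from [CM] that a change of time turns (1) into

$$u_t=u_{xx}+\mu(\|u_x\|^2)f(u),\qquad\mu=\lambda/a.\tag{3}$$

If $0<\mu\le(N+1)^2$, then $\|u_x\|^2<r_*$ on the attractor, where $r_*$ depends only on $f$ and $N$. Let $\mathcal M^q$ be the set of positive nonincreasing $\mu\in C^q[0,r_*]$ with $N^2<\mu(0)<(N+1)^2$.

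**Theorem C.** Let $f$ be as in §1.1 and real analytic, for example $f(u)=u-u^3$. For every $1\le q<\infty$, equation (3) is Morse–Smale for a dense set of $\mu\in\mathcal M^q$.

Only the scalar function $a$ is perturbed here, while $f$ and $\lambda$ stay fixed. I do not prove that *every* nondecreasing $a$ gives a Morse–Smale system or an injective $\Phi$. That question remains open.

## 2. Linear equations

On $\mathbb T$ we write $\|w\|^2=\frac12\int_{\mathbb T}w^2$. Consider

$$w_t=b(t)w_{xx}+c(x,t)w\quad\text{on }\mathbb T,\qquad\Lambda^{-1}\le b\le\Lambda,\quad|c|\le\Lambda.\tag{L}$$

A change of time reduces (L) to the case $b=1$. By parabolic estimates, a locally bounded sequence of solutions of such equations has a convergent subsequence. The limit solves (L) with the weak-* limits of the coefficients.

### 2.1 Zeros

We use the following theorem of Angenent [A2] and Chen [C]. A solution $w\not\equiv0$ does not vanish identically at any time. If $b=1$, then at each zero $(x_0,t_0)$ there are an integer $d\ge1$ and a constant $C\ne0$ such that

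$$\varepsilon^{-d}w(x_0+\varepsilon x,t_0+\varepsilon^2t)\longrightarrow C\,H_d(x,t),\qquad H_d=e^{t\partial_x^2}x^d .$$

The convergence is locally uniform as $\varepsilon\to0$, together with the first $x$-derivative.

For $t<0$, the polynomial $H_d$ has $d$ simple real zeros. For $t>0$, it has none if $d$ is even and one simple zero if $d$ is odd. Thus multiple zeros of $w$ are isolated, and $\lfloor d/2\rfloor$ pairs of zeros disappear at each of them. Define the *divisor*

$$D_w=\sum\lfloor d/2\rfloor\,\delta_{(x_0,t_0)} .$$

Call $t$ *regular* if $w(t)$ has only simple zeros. At such times, let $n_w(t)$ be half the number of zeros on $\mathbb T$. The theorem has four consequences.

* **(Z1)** For regular $s<t$, we have $n_w(s)-n_w(t)=D_w(\mathbb T\times(s,t))$.
* **(Z2)** If solutions $w_i$ converge to $w\not\equiv0$, then $D_{w_i}\to D_w$ vaguely. At each regular time of $w$, we have $n_{w_i}=n_w$ for large $i$.
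* **(Z3)** If $w_1$, $w_2$ and $w_1-w_2$ are nonzero solutions of equations (L) with the same $b$, then $D_{w_1-w_2}\ge\min(D_{w_1},D_{w_2})$.
* **(Z4)** If $w$ is odd, then $w_x(0,t)$ changes sign at $t_0$ exactly when $D_w(\{(0,t_0)\})$ is odd.

For (Z2), surround a multiple zero by a small rectangle on whose lateral sides $w\ne0$. The mass in the rectangle is half the difference between the numbers of simple zeros on its bottom and top, and these numbers are stable. For (Z3), the order $d$ of a difference is at least the smaller of the two orders. For (Z4), the order is odd, $d=2m+1$, and $\partial_xH_d(0,t)$ is a positive multiple of $t^m$.

### 2.2 Normalized limits

**Lemma 1.** If $w\not\equiv0$ solves (L) for $t\ge s$, then $\|w(t)\|\le C\|w(t+1)\|$ for $t\ge s$. If $w$ is entire and bounded for $t\le0$, this holds for all $t$, with $C$ depending only on $\Lambda$.

*Proof.* We use the spectral-gap cone argument from the theory of inertial manifolds. Let $y$ and $z$ be the norms of the parts of $w$ with frequencies $\le m$ and $>m$. Then

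$$\dot y\ge-bm^2y-\Lambda(y+z),\qquad\dot z\le-b(m+1)^2z+\Lambda(y+z).$$

For $m\ge2\Lambda^2$ these inequalities give

$$\tfrac{d}{dt}(z-y)\le-b\,(m^2+m+\tfrac12)(z-y).$$

If $w$ is bounded in the past, it follows that $z\le y$ at all times. On a half-line, choose $m$ so large that $z(s)\le y(s)$. In both cases $\dot y\ge-\Lambda(m^2+2)y$ and $y\le\|w\|\le2y$. ∎

We also have $\|w(t)\|\le e^{\Lambda(t-t')}\|w(t')\|$ for $t\ge t'$. Hence the functions $w(\cdot+t_i)/\|w(t_i)\|$ have norms at most $Ce^{C|t|}$. For $t_i\to\pm\infty$, a subsequence converges to a nonzero entire solution $\bar w$, which we call a *normalized limit*.

By (Z1) and (Z2), the number $n_w(\pm\infty)$ is finite, $\bar w$ has no multiple zeros, and $n_{\bar w}\equiv n_w(\pm\infty)$. In particular, a nonzero bounded entire solution has a finite divisor. By Lemma 1 and smoothing, it also satisfies $\|w(t)\|_{C^1}\le C(\Lambda)\|w(t)\|$.

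Fourier expansion gives one more fact.

* **(F)** Suppose $c$ is independent of $x$. Then a nonzero odd entire solution with $\|w(t)\|\le Ce^{C|t|}$ is a sine polynomial in $x$. Its highest frequency is $n_w(-\infty)$ and its lowest is $n_w(+\infty)$.

**Lemma 2.** Let $w\not\equiv0$ be odd, entire and bounded for $t\le0$. Suppose that $c(x,t)-c_0(t)\to0$ uniformly as $t\to-\infty$, and put $l=n_w(-\infty)$. Then

$$\log\|w(t)\|=\int_t^0(l^2b-c_0)\,ds+o(|t|)\qquad(t\to-\infty).$$

*Proof.* By (F), every normalized limit at $-\infty$ is a function of $t$ times $\sin lx$. Therefore

$$\log\|w(t)\|-\log\|w(t+1)\|-\int_t^{t+1}(l^2b-c_0)\,ds\longrightarrow0 .$$

Now sum over unit intervals. ∎

## 3. Proof of Theorem A(i)

A bounded solution $u$ of (E) solves (L) with $b=\alpha\,a(\|u_x\|^2)$ and $c=f(t,u)/u$. The functions $u_x$ and

$$u^\theta(x,t)=u(x,t)+u(2\theta-x,t)$$

also solve equations (L) with this $b$. For $u^\theta$ this uses the oddness of $f$.

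Let $\mathcal C_l$ be the cone of functions on $\mathbb T$ that are odd about every point of $\frac\pi l\mathbb Z$ and nonnegative on $[0,\pi/l]$. The first part of the next lemma is the reflection argument of Chen and Matano [ChM], which was also used in [BCV].

**Lemma 3.** Let $u\in\mathcal B_p\setminus\{0\}$ and $l=n_u(\pm\infty)$. Every normalized limit of $u$ at $\pm\infty$ takes values in $\sigma_\pm\mathcal C_l$ and vanishes only on $\frac\pi l\mathbb Z$. Moreover $n_u\le N$.

*Proof.* Let $\bar u$ be such a limit. Each $u^\theta$ is either zero or has a finite divisor. By (Z2), each $\bar u^\theta$ is either zero or has no multiple zero.

If $\bar u(\theta,t)=0$, then $\bar u^\theta$ has a multiple zero at $(\theta,t)$, because it is even about $\theta$. Hence $\bar u^\theta\equiv0$. So $\bar u$ is odd about each of its $2l$ simple zeros. These zeros are therefore equally spaced, which proves the first assertion.

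Suppose now that $l=n_u(-\infty)>N$. We may assume $\sigma_-=+$. Put $h(t,u)=f_u(t,0)u-f(t,u)$, so that $h(t,u)/u$ is positive for $u\neq 0$ and increasing in $|u|$. The function $Y=\int_{\mathbb T}u\sin lx$ satisfies

$$\dot Y=(f_u(t,0)-l^2b)Y-\int_{\mathbb T}h(t,u)\sin lx,\qquad f_u(t,0)-l^2b\le0 .$$

By the first assertion and compactness, there is $\eta>0$ such that $u\ge\eta\|u\|$ on $[\frac\pi{4l},\frac{3\pi}{4l}]$ for very negative $t$. Also $|u|=o(\|u\|)$ on the set where $u\sin lx<0$. On that set, $|h(t,u)|\le o(1)\,h(t,\eta\|u\|)$.

Hence, for some $\delta>0$ and all very negative $t$,

$$Y>0,\qquad\dot Y\le-\delta\,h(t,\eta\|u\|).$$

So $Y$, and with it $\|u\|$, stays away from zero as $t\to-\infty$. By compactness of $K$, $\dot Y$ is then bounded above by a negative constant. This contradicts the boundedness of $u$. ∎

We next introduce approximate entire solutions. The initial value problem for (E) with smooth data is globally solvable, by Galerkin's method and the maximum principle. The difference $w$ of two solutions $u_1,u_2$ satisfies

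$$\tfrac d{dt}\|w\|^2\le C(1+\|u_{2,xx}\|^2)\|w\|^2,$$

since their diffusion coefficients differ by at most $C\|w_x\|$. This gives uniqueness and continuous dependence.

Let $E_N=\operatorname{span}\{\sin x,\dots,\sin Nx\}$. For $s\in\mathbb R$ and $\varphi\in E_N$ with $\|\varphi\|\le1$, define $u^{s,\varphi}$ by $u^{s,\varphi}(s)=\varphi$ and the following rules:

* for $t>s$, it solves (E);
* for $t<s$, it solves $u_t=\alpha u_{xx}+f_u(t,0)u$ in $E_N$.

Call these functions, together with the elements of all the sets $\mathcal B_p$, *admissible*. They are uniformly bounded entire solutions of equations (L) with a common $\Lambda$. The nonzero ones satisfy $n_u\le N$.

**Lemma 4.** There are $\epsilon,\delta,C>0$ such that every admissible $u$ satisfies

$$\|u(t_0)\|\le\epsilon\ \Longrightarrow\ \|u(t)\|_{C^1}\le Ce^{\delta(t-t_0)}\|u(t_0)\|\quad\text{for all }t\le t_0 .\tag{4}$$

*Proof.* Put $2\delta=\min_K(g'(0)-N^2\alpha)$. By iteration, it suffices to show that $\|u(t-1)\|\le e^{-\delta}\|u(t)\|$ whenever $\|u(t)\|$ is small.

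Suppose this fails for $u_i,t_i$ with $0<\|u_i(t_i)\|\to0$. By Lemma 1, a subsequence of $u_i(\cdot+t_i)/\|u_i(t_i)\|$ converges to a function $\bar u$ of at most exponential growth. It solves $\bar u_t=\bar\alpha\bar u_{xx}+\bar f_u(t,0)\bar u$ for some $(\bar\alpha,\bar f)\in\mathcal P$, and $n_{\bar u}\le N$.

By (F), $\bar u$ lies in $E_N$. Hence $\|\bar u(-1)\|\le e^{-2\delta}$, whereas $\|\bar u(-1)\|\ge e^{-\delta}$ by construction. ∎

In particular, after adjusting $C$,

$$\|u(t)\|\ge\min\bigl(\epsilon,\|u(t')\|/C\bigr)\qquad\text{for }t\ge t'.\tag{5}$$

**The time $T$.** Let $u\in\mathcal B_p\setminus\{0\}$. The function $u_x(0,t)$ has finitely many zeros. For large $|t|$, its modulus is at least a constant times $\|u(t)\|$, because normalized limits have no multiple zeros. By (4) and (5), exactly one of the following holds.

* $\|u(t)\|>\epsilon$ for all $t$. Then $\Theta_u\equiv\infty$.
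* $u$ decays exponentially at $-\infty$. Then $\Theta_u$ is an increasing homeomorphism of $\mathbb R$ onto $(0,\infty)$.

So $T$ and $\Phi$ are well defined. If admissible functions $u_i$ converge to $u\in\mathcal B_p$, then

$$\Theta_{u_i}(t)\to\Theta_u(t)\quad\text{in }[0,\infty].\tag{6}$$

This follows from Fatou's lemma if $\Theta_u\equiv\infty$, and from the uniform tail bound (4) otherwise. Thus $T:\mathcal B\to[-\infty,\infty]$ is continuous when we set $T(0)=+\infty$.

**Continuity of $\omega$.** At a regular time $t$, (Z1) and (Z4) show that

$$P_u\text{ has }n_u(t)-1\text{ roots in }|\zeta|<e^{-t},\qquad\operatorname{sign}P_u(e^{-t})=\operatorname{sign}u_x(0,t).\tag{7}$$

Let $u_i\to u\ne0$ in $\mathcal B$. By (Z2) and (7), $j-1$ roots of $P_{u_i}$ tend to $0$, another $k-j$ tend to the nonzero roots of $P_u$, and the rest tend to $\infty$. So every limit point of $\omega(u_i)$ is $\pm\omega(u)$, and (7) forces the plus sign. Therefore $\Phi$ is continuous.

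**Equivariance.** Replacing $u$ by $u(\cdot+s)$ replaces $T$ by $T-s$. It replaces $P_u(\zeta)$ by a positive multiple of $P_u(e^{-s}\zeta)$. This is exactly the action of $G_s$.

**Surjectivity.** Fix $p$, a time $T_0\in\mathbb R$, and a real polynomial $P$ of degree $N-1$ with simple nonzero roots $e^{-t_\nu+ix_\nu}$.

For an odd function, having a multiple zero at every $(x_\nu,t_\nu)$ amounts to $N-1$ real linear conditions. There are two for each conjugate pair of roots and one for each real root. Evaluating these conditions on $u^{s,\varphi}$ gives a continuous odd map $\Gamma_s$ from the unit ball of $E_N$ to $\mathbb R^{N-1}$.

For very negative $s$, we have $\Theta_{u^{s,\varphi}}(T_0)>1$ whenever $\|\varphi\|=1$. Otherwise, letting $s\to-\infty$ and using (5) and (6), we would obtain $u\in\mathcal B_p$ with $\inf_t\|u(t)\|>0$ and $\Theta_u(T_0)\le1$, which is impossible.

The set

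$$\{\varphi:\|\varphi\|<1,\ \Theta_{u^{s,\varphi}}(T_0)<1\}$$

is therefore a bounded symmetric open neighbourhood of $0$ in $E_N$, and $\Theta_{u^{s,\varphi}}(T_0)=1$ on its boundary. By the Borsuk–Ulam theorem, $\Gamma_s$ has a zero $\varphi_s$ on that boundary.

Along a sequence $s\to-\infty$, the functions $u^{s,\varphi_s}$ converge to some $u\in\mathcal B_p$. By (6), $T(u)=T_0$, so $u\ne0$. The divisor $D_u$ contains the $N-1$ prescribed points and has mass at most $N-1$. Hence $P_u$ is a real multiple of $P$.

Since $-u\in\mathcal B_p$ as well, $\Phi(\mathcal B_p)$ is dense in $\mathbb D^N$. It is compact, so it equals $\mathbb D^N$. ∎

## 4. The non-autonomous equilibria

In Sections 4 and 5 we take $a\equiv1$. Fix $1\le l\le N$. We use the following form of the strong maximum principle, which follows from Duhamel's formula for the Dirichlet heat kernel.

* **(MP)** Let $z\ge0$ on $[0,\pi/l]\times\mathbb R$ vanish at both endpoints. Suppose $z_t-\alpha z_{xx}-cz>0$ almost everywhere, with $c$ bounded. Then $z(x,t)\ge\delta(t)\sin lx$ for some $\delta(t)>0$.

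For (2), the solutions in the next lemma are those of [CLR].

**Lemma 5.** For each $p$ there is exactly one $\xi=\xi_l^p\in\mathcal B_p$ with values in $\mathcal C_l$ and $\inf_t\|\xi(t)\|>0$. It depends continuously on $p$ and satisfies $\xi(x+\pi/l,t)=-\xi(x,t)$. Both $\xi(t)$ and $\xi_x(t)$ have exactly $2l$ zeros, all simple. Moreover, $|\xi_x|+|\xi_{xx}|$ has a positive lower bound independent of $x,t,p$.

*Proof.* *Existence.* Take $\varphi=\sin lx/\|\sin lx\|$. Then $u^{s,\varphi}$ lies in $\mathcal C_l$ and is $\pi/l$-antiperiodic. Its $x$-derivative has $n\le l$, by (Z1). Let $s\to-\infty$ along a subsequence. By (5), the limit $\xi$ stays away from zero.

The zeros of $\xi$ are as claimed, by the strong maximum principle and Hopf's lemma. We have $n_{\xi_x}\le l$ by (Z2), and $n_{\xi_x}\ge l$ by Rolle's theorem. So $\xi_x$ has no multiple zeros, by (Z1).

*Uniqueness.* Consider all pairs $(p,\xi)\in\mathcal B$ with $\xi$ taking values in $\mathcal C_l$ and $\inf_t\|\xi(t)\|>0$. By (4), they satisfy $\|\xi\|\ge\epsilon$. They therefore form a compact shift-invariant set.

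For two such solutions with the same $p$, the ratio $\xi/\tilde\xi$ extends continuously to $[0,\pi/l]$, by Hopf's lemma. Its supremum $\kappa$, over all $p,\xi,\tilde\xi,x,t$, is attained. If $\kappa>1$, then $z=\kappa\tilde\xi-\xi\ge0$ satisfies

$$z_t-\alpha z_{xx}-cz=\kappa f(t,\tilde\xi)-f(t,\kappa\tilde\xi)>0$$

for a bounded $c$. By (MP), $z/\tilde\xi$ never vanishes, a contradiction. So $\kappa=1$, which gives uniqueness.

Continuity in $p$ follows from uniqueness and compactness. Since $\xi_x$ solves (L), $\xi_{xx}$ also depends continuously on $p$. This gives the uniform lower bound. ∎

Clearly $\Phi(\xi_l^p)=e_l$. Applying Lemmas 3–5 to limits of translates gives, for every $u\in\mathcal B_p\setminus\{0\}$, the following limits in $C^1$:

$$\begin{aligned}u-\sigma_+\xi_j&\to0&&\text{as }t\to+\infty,\\u-\sigma_-\xi_k&\to0&&\text{as }t\to-\infty,\text{ if }T(u)=-\infty,\\u&\to0&&\text{as }t\to-\infty,\text{ if }T(u)\in\mathbb R.\end{aligned}\tag{8}$$

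Now consider the linearization at $\xi=\xi_l^p$ on the whole circle:

$$v_t=\alpha v_{xx}+f_u(t,\xi)v.\tag{9}$$

Dirichlet solutions are the odd ones. We compare them with the *even* solution $\xi_x$.

The orthogonal projection onto $\pi/l$-antiperiodic functions is

$$\Pi v=\frac1{2l}\sum_{m=0}^{2l-1}(-1)^mv(\cdot+m\pi/l).$$

It maps odd solutions of (9) to odd solutions that vanish on $\frac\pi l\mathbb Z$. We need the following observation.

* **(W)** If, at some time $t$, the function $v+\kappa\xi_x$ has no multiple zero for any $\kappa\in\mathbb R$, then $\Pi v(t)\ne0$.

Indeed, $(\xi_x,\xi_{xx})$ never vanishes. So the hypothesis says that the Wronskian $v_x\xi_x-v\xi_{xx}$ never vanishes. Its integral over $\mathbb T$, which equals $-2\int_{\mathbb T}(\Pi v)\,\xi_{xx}$, is therefore nonzero.

**Lemma 6.** Equation (9) has no nonzero bounded odd entire solution.

*Proof.* Let $\mathcal K$ be the set of pairs $(p,v)$ in which $v$ is an odd entire solution of (9) with $|v|\le1$. It is compact and shift-invariant.

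Let $\kappa$ be the maximum of $\Pi v/\xi$ over $\mathcal K$ and $[0,\pi/l]\times\mathbb R$. If $\kappa>0$, then $z=\kappa\xi-\Pi v\ge0$ satisfies

$$z_t-\alpha z_{xx}-f_u(t,\xi)z=\kappa\bigl(f(t,\xi)-\xi f_u(t,\xi)\bigr)>0 .$$

By (MP), $z/\xi$ never vanishes, a contradiction. Since $\mathcal K$ is invariant under $v\mapsto-v$, we conclude that $\Pi v=0$ on $\mathcal K$.

Let $\Sigma$ be the set of $\kappa\ne0$ such that $v+\kappa\xi_x$ has a multiple zero for some $(p,v)\in\mathcal K$. By parity, these solutions are never identically zero. The set $\Sigma$ has three properties:

* it is open, by (Z2);
* it is closed in $\mathbb R\setminus\{0\}$, by compactness and shift invariance;
* it is bounded, by the lower bound in Lemma 5.

Hence $\Sigma$ is empty. If $v\ne0$, then (Z2) shows that $v$ itself has no multiple zero either. Now (W) gives $\Pi v\ne0$, a contradiction. ∎

**Lemma 7.** Let $w\not\equiv0$ be an odd solution of (L) with $b=\alpha$.

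(a) If $w$ is bounded for $t\ge0$ and $c-f_u(t,\xi_l)\to0$ uniformly as $t\to+\infty$, then $n_w(+\infty)\ge l$.

(b) If $w$ is entire and bounded for $t\le0$, and $c-f_u(t,\xi_l)\to0$ uniformly as $t\to-\infty$, then $n_w(-\infty)\le l-1$.

*Proof.* Choose $t_i\to\pm\infty$ such that $\|w(t)\|\le2\|w(t_i)\|$ whenever $\pm(t-t_i)\ge0$. The corresponding normalized limit $v$ solves (9) for some element of $\mathcal P$. It is bounded for $\pm t\ge0$, and $n_v\equiv n_w(\pm\infty)$. By Lemma 6 and compactness, $v\to0$ in $C^1$ as $t\to\pm\infty$.

For $\kappa\ne0$, the solution $v+\kappa\xi_x$ therefore has $n=l$ near $t=\pm\infty$. Use (Z1) and let $\kappa\to0$. This gives $n_v\ge l$ in case (a), and $n_v\le l$ in case (b).

It remains to exclude $n_v\equiv l$ in case (b). For any $\eta>0$, we have $|\Pi v|\le\eta\xi$ on $[0,\pi/l]$ at very negative times. Since $\xi$ is a supersolution of (9) on that interval, the inequality persists. So $\Pi v=0$.

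Suppose $n_v\equiv l$. Choose $\kappa_0>0$ so that $v(0)+\kappa\xi_x(0)$ has $2l$ simple zeros for $|\kappa|\le\kappa_0$. For these $\kappa$, (Z1) excludes multiple zeros at all times $t\le0$. At a sufficiently negative time there are also no multiple zeros for any $|\kappa|\ge\kappa_0$, because $v\to0$. This contradicts (W). ∎

## 5. Proofs of Theorems A(ii) and B

### Injectivity

By Theorem A(i) and compactness, it suffices to prove that $\Phi$ is injective on $\mathcal B_p$.

Suppose $u_1\ne u_2$ and $\Phi(u_1)=\Phi(u_2)$. Both solutions are nonzero. They have the same divisor $D$, the same $j,k,\sigma_\pm$, and the same $T$. Their difference $w=u_1-u_2$ solves (L) with

$$b=\alpha,\qquad c=\int_0^1f_u(t,u_2+\tau w)\,d\tau .$$

By (Z3), $D_w\ge D$, and $D$ has mass $k-j$. By (8) and Lemma 7(a), $n_w(+\infty)\ge j$. Hence (Z1) gives

$$n_w(-\infty)\ge k,\quad\text{with equality only if }D_w=D.\tag{10}$$

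If $T=-\infty$, then (8) and Lemma 7(b) give $n_w(-\infty)\le k-1$. This contradicts (10).

If $T$ is finite, apply Lemma 2 to $u_1$, $u_2$ and $w$, with $c_0=f_u(t,0)$. The inequality $\|w\|\le\|u_1\|+\|u_2\|$ forces $n_w(-\infty)\le k$. So $D_w=D$.

By (Z4), the functions $w_x(0,\cdot)$, $u_{1,x}(0,\cdot)$ and $u_{2,x}(0,\cdot)$ change sign at exactly the same times. Therefore

$$u_{1,x}(0,t)^2-u_{2,x}(0,t)^2=w_x(0,t)\bigl(u_{1,x}(0,t)+u_{2,x}(0,t)\bigr)$$

has one strict sign for all but finitely many $t$. This contradicts $\Theta_{u_1}(T)=\Theta_{u_2}(T)=1$, and Theorem A(ii) follows. ∎

### Connections

The first and last nonzero coordinates of $\Phi(u)$ have indices $j$ and $k$. By (7), their signs are $\sigma_+$ and $\sigma_-$. By (8), the connections from $\sigma_-\xi_k$ to $\sigma_+\xi_j$ correspond to

$$\{y:\ |y|=1,\ \sigma_+y_j>0,\ \sigma_-y_k>0,\ y_l=0\text{ for }l\notin[j,k]\}.$$

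The connections from $0$ to $\sigma_+\xi_j$ correspond to

$$\{y:\ |y|<1,\ \sigma_+y_j>0,\ y_l=0\text{ for }l<j\}.$$

These are open cells of the stated dimensions, which proves B(ii). ∎

### Hyperbolicity

Let $X=H_0^1(0,\pi)$, and let $M(p)\in\mathcal L(X)$ be the solution operator of (9) from time $0$ to time $1$. If $p_i\to p$ and $\varphi_i\rightharpoonup\varphi$, then $M(p_i)\varphi_i\to M(p)\varphi$ strongly, by smoothing. So $M$ is continuous in operator norm.

On $\ell^\infty(\mathbb Z,X)$, define

$$(\mathcal D_pv)_m=v_{m+1}-M(p(\cdot+m))v_m .$$

By [H1, Theorem 7.6.5], invertibility of $\mathcal D_p$ is equivalent to an exponential dichotomy.

We have $\|v\|_\infty\le C\|\mathcal D_pv\|_\infty$, uniformly in $p$. Otherwise, take $\|v^i\|_\infty=1$ with $\mathcal D_{p_i}v^i\to0$, and shift so that $\|v_0^i\|_X\ge\frac12$. A subsequence converges termwise to a nonzero bounded entire solution of (9), contradicting Lemma 6.

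For a constant path $p_0$, the solution $\xi_l$ is stationary, by uniqueness. The $m$-th Sturm–Liouville eigenfunction of the linearization has $n=m$. By Lemma 7, the first $l-1$ eigenvalues are positive and all the others are negative. So $\mathcal D_{p_0}$ is invertible, and the unstable dimension is $l-1$.

Put $p_\tau=(1-\tau)p_0+\tau p$. The map $\tau\mapsto\mathcal D_{p_\tau}$ is norm continuous, because $(\tau,p)\mapsto M(p_\tau)$ is uniformly continuous on $[0,1]\times\mathcal P$. By the method of continuity, every $\mathcal D_{p_\tau}$ is invertible.

The stable projection is a matrix entry of $\mathcal D_{p_\tau}^{-1}$, so it is norm continuous in $\tau$. The unstable dimension is therefore constant. This proves B(i). ∎

### Transversality

We use the dimension count of [H2, A1]. Let $u$ connect $\pm\xi_k$ to $\pm\xi_j$. If $u$ starts from $0$ instead, put $k=N+1$.

Let $U(t)$ and $S(t)$ consist of the values at time $t$ of solutions of the linearization along $u$ that are bounded in the past and in the future, respectively. These are the tangent spaces of the unstable and stable manifolds. By (8), B(i), the roughness of dichotomies [H1, §7.6] and backward uniqueness,

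$$\dim U(t)=k-1,\qquad\operatorname{codim}S(t)=j-1\qquad\text{for large }t.$$

A nonzero solution $v$ in $U\cap S$ satisfies $j\le n_v\le k-1$. This follows from Lemma 7, together with Lemma 2 if $u$ starts from $0$. So $v$ has at most $k-j-1$ multiple zeros.

If $\dim(U\cap S)>k-j$, we could find such a $v$ with $v_x(0,\cdot)$ vanishing at $k-j$ distinct times, which is impossible. Thus $\dim(U\cap S)\le k-j$, and so $U(t)+S(t)=X$ for large $t$.

The evolution maps $U$ onto $U$, and the preimage of $S$ is $S$. Hence the identity holds for all $t$. This proves B(iii). ∎

## 6. Proof of Theorem C

We follow the general scheme of generic transversality, as in [BP]. The difficulty is that $r(t)=\|u_x(t)\|^2$ need not be monotone. A perturbation of $\mu$ acts at every crossing of a level of $r$, and the contributions may cancel. We show that, near a suitable analytic coefficient, cancellation would force $\mu$ to gain a derivative.

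Smooth functions with $\mu'<0$ are dense in each $\mathcal M^q$. So we may take $q\ge N+2$ and work in the open set where $\mu'<0$.

The system (3) is gradient. Its equilibria $0,\pm\phi_1,\dots,\pm\phi_N$ are hyperbolic, with Morse indices at most $N$ [CM, MV]. Here $\phi_l\in\mathcal C_l$. By (5), no connecting orbit ends at $0$. No orbit joins $\phi_l$ and $-\phi_l$, since they have equal energy.

### Step 1. Reduction to a finite-dimensional map

Restrict $\mu$ to a small open set on which the equilibria and their local invariant manifolds depend in a $C^q$ way on $\mu$. Fix equilibria $\phi_-\ne\phi_+$ and an integer $L$.

Let $\iota_\mu$ parametrize $W^u_{\rm loc}(\phi_-)$ by a closed ball. Write $W^s_{\rm loc}(\phi_+)$, inside a fixed closed ball $B'$, as the zero set of a submersion $g_\mu$ with finite-dimensional range. Both maps are defined on slightly larger open sets. With $S_\mu$ the semiflow, put

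$$F(\mu,z)=g_\mu(S_\mu(L)\iota_\mu z),\qquad Z_\mu=\{z:\ S_\mu(L)\iota_\mu z\in B',\ F(\mu,z)=0\}.$$

The sets $Z_\mu$ are compact and upper semicontinuous in $\mu$. The orbit $u$ through $z\in Z_\mu$ is transverse exactly when $D_zF$ is onto.

The set $\mathcal G$ of those $\mu$ for which $D_zF$ is onto on all of $Z_\mu$ is open. Every connecting orbit appears for some $\phi_\pm$ and $L$. By Baire's theorem, it suffices to show that $\mathcal G$ is dense.

Call $(\mu,z,\ell)$ *degenerate* if $z\in Z_\mu$ and $\ell$ is a unit covector with $\ell D_zF=0$. The functional $\ell Dg_\mu$ then annihilates both tangent spaces. It is therefore the value at time $L$ of a nonzero solution $\psi$ of the adjoint equation that decays exponentially as $t\to\pm\infty$. This equation is

$$-\psi_t=\psi_{xx}+\mu(r)f'(u)\psi+2\mu'(r)\,\gamma\,m,\tag{11}$$

where $m=-u_{xx}$ and $\gamma(t)=\langle\psi,f(u)\rangle$.

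Pair (11) with $u_t$, and with the $\mu$-derivatives of the two half-orbits. This gives the usual identities

$$\langle\psi,u_t\rangle=0,\qquad\ell D_\mu F[\nu]=\int_{\mathbb R}\nu(r(t))\,\gamma(t)\,dt.\tag{12}$$

Put $Q=\|m\|^2>0$ and $\chi=\langle m,f(u)\rangle/Q$. Then

$$\dot r=2Q\,(\mu(r)\chi-1).\tag{13}$$

Call a number $\rho\ne r(\pm\infty)$ in the range of $r$ a *good level* if, at the times when $r(t)=\rho$:

* $\dot r\ne0$ and $\gamma\ne0$;
* the values of $\chi$ are pairwise distinct.

A good level is attained only finitely many times.

### Step 2. Analytic coefficients have good levels

Approximate the given $\mu$ by a polynomial $\mu_0$. We can arrange that $\|(\phi_k)_x\|\ne\|(\phi_j)_x\|$ for $k>j$, as follows.

Let $\rho_l(\tau)$, for $\tau>l^2$, be the value of $\|\phi_x\|^2$ at the nonzero solution $\phi\in\mathcal C_l$ of $\phi''+\tau f(\phi)=0$. It is analytic, by the implicit function theorem. As $\tau\downarrow k^2$, $\rho_k$ tends to zero and $\rho_j$ does not. So the curves $\{(\rho_l(\tau),\tau)\}$ intersect in at most countably many points. Adding a small constant to $\mu_0$ makes its graph avoid them.

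*Claim. Every degenerate triple $(\mu_0,z,\ell)$ has a good level.*

The functions $u$ and $\psi$ are analytic in $t$ [H1, Corollary 3.4.6]. Hence so are $r,Q,\chi,\gamma$. By the choice of $\mu_0$, the function $r$ is not constant.

First we show that $\gamma\not\equiv0$. Otherwise $w(t)=\psi(-t)$ is a nonzero bounded odd entire solution of (L). Write $\phi_+=\pm\phi_j$. Lemma 7(b), applied to the constant coefficients at $\phi_+$, gives $n_w(-\infty)\le j-1$. There are two cases at the other end.

* If $\phi_-=\pm\phi_k$, then $k>j$, and Lemma 7(a) gives $n_w(+\infty)\ge k$.
* If $\phi_-=0$, take a normalized limit at $+\infty$ that is bounded for $t\ge0$. Then (F) gives $n_w(+\infty)>N$.

Both conclusions contradict (Z1).

Now choose an open interval $I$ of regular values in the range of $r$, whose closure avoids $r(\pm\infty)$. The inverse of $r$ has finitely many analytic branches over $I$. In the time variable $s=\int_0^tQ$, which tends to $+\infty$ with $t$, equation (13) becomes

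$$dr/ds=2(\mu_0(r)\chi-1).$$

Suppose $\chi$ agreed identically on two branches $s_1(\rho)<s_2(\rho)$. Then $s_2-s_1$ would be a constant $s_0>0$. By analytic continuation, $r(s+s_0)=r(s)$ for all $s$. This is impossible, since $r$ is nonconstant and convergent.

So all but a discrete set of the levels in $I$ are good. This proves the claim.

Having a good level is an open condition on degenerate triples. Indeed, $r$ varies continuously in the uniform norm on $\mathbb R$, and $\dot r,\chi,\gamma$ vary continuously on compact time intervals. By compactness, the claim holds for all $\mu$ in a $C^q$ neighbourhood of $\mu_0$.

In this neighbourhood, and arbitrarily close to $\mu_0$, choose $\mu_1$ that is **not of class $C^{q+1}$ on any interval**. For example, add a small multiple of a $q$-fold primitive of a continuous nowhere differentiable function.

### Step 3. There is no cancellation at $\mu_1$

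We show that the full derivative $DF$ is onto at $(\mu_1,z)$ for each $z\in Z_{\mu_1}$. Otherwise there is a degenerate triple for which the integral in (12) vanishes for every $\nu$. Let $t_1(\rho),\dots,t_J(\rho)$ be the branches of $r^{-1}$ near a good level. Then

$$\sum_{i=1}^J\frac{\gamma(t_i(\rho))}{|\dot r(t_i(\rho))|}=0\tag{14}$$

on an interval of good levels.

Since $f$ is odd and smooth, (3) and (11) hold on $\mathbb T$, and $u,\psi$ are smooth in $x$. Reading time derivatives from these equations shows that $u$ is $C^{q+1}$ and $\psi$ is $C^q$ in $t$, with values in every Sobolev space. So $r,Q,\chi$ and the branches $t_i$ are $C^{q+1}$.

Put $\eta=f(u)-\chi m$, which is orthogonal to $m$. Since $u_t=\mu_1(r)f(u)-m$, the first identity in (12) gives $\langle\psi,m\rangle=\mu_1(r)\gamma$. Hence

$$\langle\psi,\eta\rangle=(1-\mu_1(r)\chi)\,\gamma.\tag{15}$$

The term containing $\mu_1'$ in (11) is a multiple of $m$. It therefore drops out when we differentiate:

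$$\frac d{dt}\langle\psi,\eta\rangle=\bigl\langle\psi,\ \eta_t-\eta_{xx}-\mu_1(r)f'(u)\eta\bigr\rangle .$$

The right side is $C^q$, so $\langle\psi,\eta\rangle$ is $C^{q+1}$.

By (13) and (15), equation (14) takes the form

$$H(\rho,\mu_1(\rho))=0,\qquad H(\rho,y)=\sum_{i=1}^J\frac{B_i(\rho)}{(1-y\chi_i(\rho))^2}.$$

Here $\chi_i=\chi\circ t_i$ and $B_i=\pm\bigl(\langle\psi,\eta\rangle/(2Q)\bigr)\circ t_i$. All these functions are $C^{q+1}$. The $B_i$ do not vanish, and the $\chi_i$ are pairwise distinct. We have

$$\partial_y^dH=(d+1)!\sum_{i=1}^J\frac{B_i}{(1-y\chi_i)^2}\Bigl(\frac{\chi_i}{1-y\chi_i}\Bigr)^d .$$

The numbers $\chi_i/(1-y\chi_i)$ are distinct. By Vandermonde's determinant, the derivatives of orders $0\le d<J$ cannot all vanish at the same point.

Let $d\ge1$ be the least integer with $\partial_y^dH(\rho,\mu_1(\rho))\not\equiv0$. Apply the implicit function theorem to the identity $\partial_y^{d-1}H(\rho,\mu_1(\rho))=0$, at a point where $\partial_y^dH\ne0$. It shows that $\mu_1$ is $C^{q+1}$ on an interval. This contradicts the choice of $\mu_1$.

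### Step 4. Conclusion

By compactness, there is a finite-dimensional space of perturbations $\nu$ such that $(\nu,z)\mapsto F(\mu_1+\nu,z)$ is a submersion near $\{0\}\times Z_{\mu_1}$. For small $\nu$, this neighbourhood contains $\{\nu\}\times Z_{\mu_1+\nu}$.

The variable $z$ has dimension at most $N<q$. By the parametric form of Sard's theorem, $\mu_1+\nu\in\mathcal G$ for almost every small $\nu$. Hence $\mathcal G$ is dense, and Theorem C follows. ∎
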